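\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem \ref{theorem:algebraic}}
\newtheorem*{theoremB}{Theorem \ref{theorem:general}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RHom}{\underline{\mathrm{Hom}}}
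\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\RRep}{\mathcal{R}\mathrm{ep}^{\infty}}
\newcommand{\URRep}{\hat{\mathcal{R}}\mathrm{ep}^{\infty}}

\begin{document}

\title{Number fields and the faithfulness of the integration of representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the $\mathsf{A}_\infty$ functor $\int:\RRep(\g)\to\URRep(\Pi_\infty(\g))$ of Arias Abad and Sch\"atz is faithful on cohomology. For the Lie algebra $\g$ of a real linear algebraic group, we prove that it is faithful if and only if $\g$ is defined over a number field. Among all finite dimensional Lie algebras, it is faithful for only countably many.

It follows that the continuous cohomology of a connected Lie group need not inject into the cohomology of the underlying discrete group. For a simply connected nilpotent group it injects exactly when the structure constants can be chosen algebraic. The obstruction is a Kodaira--Spencer class attached to a derivation of the field $\R$, and the converse comes from arithmetic lattices.
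\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks whether integrating a representation up to homotopy can destroy information. For every Lie algebroid $A$, Arias Abad and Sch\"atz \cite{AS} used iterated integrals to build an $\mathsf{A}_\infty$ functor
\[\int:\RRep(A)\to\URRep(\Pi_\infty(A)),\]
with values in the unital representations up to homotopy of the simplicial set $\Pi_\infty(A)$. We call $\int$ \emph{faithful} if it is injective on the cohomology of every complex of morphisms. Faithfulness is the first thing one would ask of a Lie theory for these objects.

Two cases suggest that it holds. An ordinary representation, and a morphism between two of them, can be read off from the integrated object. For the tangent bundle of a compact manifold, Block and Smith \cite{BS}, building on Igusa \cite{I}, proved that $\int$ is a quasi-equivalence.

We show that for Lie algebras $\int$ is usually not faithful, and that the reason is arithmetic. There are nilpotent Lie algebras for which two representations up to homotopy with different cohomology have isomorphic integrals. Within one family of nilpotent Lie algebras, this happens when the parameter is $\pi$, while $\int$ is faithful when the parameter is $\sqrt2$.

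The rest of the introduction relates the question to an older one about flat connections and states the results. Section \S\ref{section:forms} reduces faithfulness to the survival of a single class. Section \S\ref{section:derivations} constructs classes that do not survive. Section \S\ref{section:functor} constructs lattices and proves the main theorems. Section \S\ref{section:examples} contains examples and applications to continuous cohomology, flat connections and non-integrable Lie algebroids. The Appendix proves a lemma on derivations that commute with the exponential function.

\subsection{General comments on flat connections}

Let $\g$ be a finite dimensional real Lie algebra. A $k$-simplex of $\Pi_\infty(\g)$ is a flat $\g$-valued connection form on $\Delta_k$. If $G$ is any connected Lie group with Lie algebra $\g$, such a form is the pull back of the Maurer--Cartan form along a map $\Delta_k\to G$, which is unique up to left translation. Therefore
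\begin{equation}\label{eq:quotient}
\Pi_\infty(\g)=\Sing(G)/G,
\end{equation}
where $\Sing$ denotes smooth singular simplices. This is Sullivan's spatial realization \cite{Sul} of the Chevalley--Eilenberg algebra. It classifies flat connections on trivial bundles.

On the endomorphisms of the trivial representation, $\int$ induces, up to sign, the characteristic homomorphism
\begin{equation}\label{eq:char}
H(\g)\to H(\Pi_\infty(\g);\R).
\end{equation}
It is injective if and only if every nonzero class of $\g$ is a nonzero characteristic class of some flat connection. When $G$ is contractible, \eqref{eq:char} is the map
\[H_c(G;\R)\to H(G^\delta;\R)\]
from continuous cohomology to the cohomology of $G$ as a discrete group.

These maps have been studied since the 1970s, together with their analogue for formal vector fields; see \cite{BR,Fu,Ha,St,Mi} and, for foliations, \cite{Hu}. The map \eqref{eq:char} is injective if $G$ has a cocompact lattice, and hence for semisimple $\g$ by a theorem of Borel \cite{Bo}. We know of no earlier example in which it fails to be injective.

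The simplicial set $\Pi_\infty(\g)$ also has a smooth structure \cite{SS,RW}, and van Est theorems are available for smooth cochains on higher Lie groupoids \cite{CdH}. These results do not decide our question. The functor of \cite{AS} takes values in a category where no regularity is imposed on cochains, and a smooth cocycle may have a discontinuous primitive.

\subsection{The problem}

We want to know for which $\g$ the functor $\int$ is faithful. Call $\g$ \emph{algebraic} if it is the Lie algebra of a real linear algebraic group. Nilpotent and reductive Lie algebras are algebraic. We say that $\g$ is \emph{defined over} a subfield of $\R$ if it has a basis whose structure constants lie in that subfield. If $d=\dim\g$, the \emph{volume class} is the canonical generator of $H^d(\g;\Lambda^d\g)$.

\begin{theoremA}
For an algebraic Lie algebra $\g$ the following are equivalent:
\begin{enumerate}
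\item The functor $\int:\RRep(\g)\to\URRep(\Pi_\infty(\g))$ is faithful.
\item The image of the volume class under $\int$ is nonzero.
\item The functor $\int$ is injective on the deformation cohomology $H^2(\g;\g)$.
\item The Lie algebra $\g$ is defined over a number field.
\item The Lie algebra $\g$ is a retract of the Lie algebra of a connected Lie group with a cocompact lattice.
\end{enumerate}
\end{theoremA}

In the next statement, $\mathbb{E}\subset\R$ is the field of numbers killed by all derivations that commute with the exponential function (Definition \ref{definition:exponential}). It is countable.

\begin{theoremB}
For every finite dimensional real Lie algebra, $(5)\Rightarrow(1)\Leftrightarrow(2)\Rightarrow(3)$, and $(3)$ implies that $\g$ is defined over $\mathbb{E}$. In particular, $\int$ is faithful for only countably many isomorphism classes of Lie algebras.
\end{theoremB}

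For non-algebraic Lie algebras we do not obtain a complete arithmetic criterion. Example \ref{example:solvable} shows that (4) is not necessary there, and names a case that we cannot decide.

The negative results rest on two observations. Applying a derivation of $\R$ to the structure constants gives a class in $H^2(\g;\g)$. Applying the same derivation to the matrix entries of group elements gives a discontinuous primitive of this class. Poincar\'e duality then turns any class in the kernel of $\int$ into a factor of the volume class.

Several ingredients are classical. Derivations are a known source of discontinuous homomorphisms \cite{BT} and of invariants in scissors congruence \cite{Du}. Descent by the vanishing of Kodaira--Spencer classes is a standard method, see \cite{Bu}, and the passage from rigidity to algebraicity is familiar from \cite{We}. Exponential derivations were studied by Wilkie \cite{Wi} and Kirby \cite{Ki}. Our lattices are obtained by adapting Borel's construction \cite{Bo}.

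The closest earlier statements concern discrete subsets of $G$. A simply connected nilpotent group has a lattice if and only if its Lie algebra is defined over $\Q$ \cite{Mal}, and a uniform approximate lattice if and only if it is defined over a number field \cite{Mac}. Only countably many simply connected Lie groups have lattices \cite{Win}. What is new here is that restrictions of this kind already follow from the existence of one cycle of nonzero volume, with no discreteness assumption, and that for algebraic Lie algebras they decide the faithfulness of $\int$.

\section{Differential forms on the infinity groupoid}\label{section:forms}

In this section we replace the iterated integrals that define $\int$ by a map of differential forms, and then apply Poincar\'e duality.

\subsection{Definitions}

\begin{remark}
Throughout, $\g$ is a real Lie algebra of dimension $d$, $\CE(\g)=\Lambda\g^*$ and $\Pi=\Pi_\infty(\g)$. A representation up to homotopy of $\g$ is a finite dimensional graded vector space $V$ with a Maurer--Cartan element $\omega\in\End V\otimes\CE(\g)$. We write $\CE(\g;V)$ for $V\otimes\CE(\g)$ with the differential twisted by $\omega$, and $H(\g;V)$ for its cohomology. Duals and tensor products are again representations up to homotopy \cite{AC}, and
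\[\RHom(E,E')=\CE(\g;\Hom(E,E')).\]
In particular $\CE(\g;V)=\RHom(\R,V)$, which explains how $\int$ acts on $H(\g;V)$.

For a simplicial set $X$, let $\Omega(X)$ be the algebra of families of smooth forms $\eta_\sigma\in\Omega(\Delta_k)$, indexed by the simplices $\sigma\in X_k$ and compatible with faces and degeneracies. A map $X\to\Pi$ is the same as a morphism of differential graded algebras $\CE(\g)\to\Omega(X)$. Given one, we twist $V\otimes\Omega(X)$ by the image of $\omega$ and obtain a complex $\Omega(X;V)$.
\end{remark}

\begin{definition}
The characteristic map of $V$ is the map
\[\chi:H(\g;V)\to H(\Omega(\Pi;V))\]
induced by the identity of $\Pi$.
\end{definition}

\begin{remark}
Suppose that $V$ is an ordinary representation of a connected Lie group $G$ with Lie algebra $\g$. Every $\alpha\in\CE(\g;V)$ extends uniquely to a $G$-equivariant $V$-valued form $\alpha^G$ on $G$, and $d(\alpha^G)=(d\alpha)^G$. A $V$-valued cochain $b$ on $\Sing(G)$ is called \emph{equivariant} if $b(\gamma\sigma)=\gamma\, b(\sigma)$ for all $\gamma\in G$. We impose no continuity on $b$.
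\end{remark}

\subsection{A de Rham theorem with coefficients}

\begin{lemma}\label{lemma:deRham}
\hspace{0cm}
\begin{itemize}
\item[a)] For $E,E'\in\RRep(\g)$, the map induced by $\int$ on $H(\RHom(E,E'))$ has the same kernel as the characteristic map of $\Hom(E,E')$.
\item[b)] Let $V$ be an ordinary representation of $G$ and $\alpha\in\CE(\g;V)$ a cocycle. Then $\chi[\alpha]=0$ if and only if the cochain $\sigma\mapsto\int_\sigma\alpha^G$ is the coboundary of an equivariant cochain.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases we factor the map in question through a chain map
\[T_X:\Omega(X;V)\to N(X),\]
natural for simplicial sets $X$ over $\Pi$, and show that $T_X$ is a quasi-isomorphism.

In case a) put $V=\Hom(E,E')$, and let $N(X)$ be the complex of unital morphisms between the pull backs of $\int[E]$ and $\int[E']$ to $X$. By the construction in \cite[\S4]{AS}, the value of $\int_1\phi$ on a simplex $\sigma$ is obtained by applying the twisted $\mathsf{A}_\infty$ de Rham morphism to the form $\sigma^*\phi$. The same formula applies to any compatible family of forms and defines $T_X$.

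In case b) let $N(X)$ be the complex of normalized equivariant cochains on $X\times_\Pi\Sing(G)$, see \eqref{eq:quotient}. A simplex $\sigma$ of $X$ with a lift $u:\Delta_k\to G$ is assigned the value $\int_{\Delta_k}u\cdot\eta_\sigma$. Since $G$ acts freely, normalized and unnormalized equivariant cochains have the same cohomology.

First let $X$ be a standard simplex. Filter the source by form degree and the target by cochain degree. Both spectral sequences compute the cohomology of a simplex with coefficients in the local system formed by the cohomology of the fibres. Hence both complexes restrict quasi-isomorphically to the fibre over a vertex. Over a vertex $T$ is the identity, so $T_X$ is a quasi-isomorphism.

Both functors of $X$ take colimits to limits and inclusions to surjections. For forms, the second property is the extension property of smooth forms on simplices \cite[\S\S10--11]{FHT}. Assume that $T$ is a quasi-isomorphism in dimensions less than $k$. By the five lemma it is one for the pair formed by the $k$-simplex and its boundary. Taking products over the nondegenerate $k$-simplices, and using the five lemma again, it is one in dimension $k$. For general $X$, pass to the limit of the tower of skeleta, whose restriction maps are surjective.
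\end{proof}

\subsection{The volume class}

\begin{remark}
Let $\vol\in\Lambda^d\g\otimes\Lambda^d\g^*=\CE^d(\g;\Lambda^d\g)$ be the canonical element. The differential $\CE^{d-1}(\g;\Lambda^d\g)\to\CE^d(\g;\Lambda^d\g)$ vanishes, so $[\vol]\neq0$. If $\g$ is unimodular, $\Lambda^d\g$ is the trivial representation and $\vol$ is the usual volume form.
\end{remark}

\begin{proposition}\label{proposition:volume}
The functor $\int$ is faithful if and only if $\chi[\vol]\neq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:deRham}, faithfulness means that $\chi$ is injective for every $V$. This implies $\chi[\vol]\neq0$.

Conversely, evaluation and the wedge product define a chain map
\[\langle\ ,\ \rangle:\CE(\g;V)\otimes\CE(\g;V^*\otimes\Lambda^d\g)\to\CE(\g;\Lambda^d\g).\]
Its component in degree $d$ is a perfect pairing of finite dimensional complexes, so it is perfect on cohomology. Thus for every homogeneous cocycle $\alpha\in\CE(\g;V)$ which is not exact there is a cocycle $\beta$ with $\langle\alpha,\beta\rangle=\vol$.

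The same formula pairs the corresponding complexes of forms on $\Pi$. If $\alpha=d\eta$ in $\Omega(\Pi;V)$, then $\vol=d\langle\eta,\beta\rangle$ in $\Omega(\Pi;\Lambda^d\g)$. So $\chi[\vol]\neq0$ forces $\chi[\alpha]\neq0$.
\end{proof}

\section{Derivations and deformations}\label{section:derivations}

A \emph{derivation} is an additive map $D:\R\to\R$ satisfying the Leibniz rule. Derivations kill algebraic numbers, and every transcendental number is moved by some derivation. We let $D$ act on vectors and matrices entry by entry. For a polynomial $f$, we write $f^D$ for the result of applying $D$ to its coefficients, so that
\begin{equation}\label{eq:chain}
D(f(x))=f^D(x)+df_x(Dx).
\end{equation}

\subsection{Kodaira--Spencer classes}

\begin{remark}
Fix a basis $e_1,\dots,e_d$ of $\g$ and write $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$. We regard $\mu$ as a point of $\R^m=\Lambda^2(\R^d)^*\otimes\R^d$. Its orbit $O$ under $\GL_d(\R)$ is the set of structure constants of $\g$ in all possible bases. The tangent space $T_\mu O$ is the space of coboundaries in $\CE^2(\g;\g)$.
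\end{remark}

\begin{definition}
The Kodaira--Spencer cocycle of a derivation $D$ is the element $\kappa_D\in\CE^2(\g;\g)$ given by
\[\kappa_D(e_i,e_j)=\sum_k(D\mu_{ij}^k)\,e_k.\]
\end{definition}

Applying $D$ to the Jacobi identity shows that $\kappa_D$ is closed.

\begin{lemma}\label{lemma:descent}
Let $\mathcal{D}$ be a set of derivations and $k\subset\R$ their common kernel. If $\kappa_D$ is exact for every $D\in\mathcal{D}$, then $\g$ is defined over $k$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of real polynomials vanishing on $O$, and let $D\in\mathcal{D}$. The action of $\GL_d$ is given by rational functions with rational coefficients. Hence, for $a\in\GL_d(\R)$, the vector $D(a\cdot\mu)$ is the sum of $a\cdot D\mu$ and the infinitesimal action of $(Da)a^{-1}$ at $a\cdot\mu$. Both are tangent to $O$, the first because $\kappa_D$ is exact. By \eqref{eq:chain}, $f\in I$ implies $f^D\in I$.

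Consider the space of elements of $I$ of degree at most $r$, and its reduced echelon basis with respect to the monomials. If $f$ belongs to this basis, then $f^D$ lies in the same space and all its pivot coefficients vanish. So $f^D=0$. This proves that $I$ is generated by polynomials with coefficients in $k$.

The set $O$ is semialgebraic, so its Zariski closure has the same dimension as $O$. The closure has a nonsingular point in $O$, and by homogeneity $\mu$ is nonsingular. We can therefore choose $f_1,\dots,f_c\in I$, with coefficients in $k$ and $c=m-\dim O$, whose differentials at $\mu$ are independent. Near $\mu$ their zero set is a manifold of dimension $\dim O$, and so it is contained in $O$.

Near $\mu$ this manifold is a graph over $m-c$ of the coordinates. Pick a point $\mu'$ on it, close to $\mu$, for which these coordinates are rational. For $D\in\mathcal{D}$, equation \eqref{eq:chain} gives $(df_j)_{\mu'}(D\mu')=0$ for all $j$. Thus $D\mu'$ is tangent to the graph and its $m-c$ free coordinates vanish, so $D\mu'=0$. Hence $\mu'\in O\cap k^m$.
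\end{proof}

\subsection{A discontinuous primitive}

\begin{remark}
Let $G\subset\GL_N(\R)$ be a connected Lie subgroup, not necessarily closed, with Lie algebra $\g\subset\gl_N$. It acts by conjugation on $\g$, $\gl_N$ and $\gl_N/\g$. For a derivation $D$, put
\[c(\gamma)=(D\gamma)\gamma^{-1}\in\gl_N.\]
By the Leibniz rule,
\begin{equation}\label{eq:cocycle}
c(\gamma\gamma')=c(\gamma)+\Ad_\gamma\, c(\gamma').
\end{equation}
We denote by $\bar c:G\to\gl_N/\g$ the reduction of $c$. The map
\[\eta:\g\to\gl_N/\g,\qquad X\mapsto DX \bmod\g,\]
is $\R$-linear, since $D(aX)-a\,DX=(Da)X$ lies in $\g$.
\end{remark}

\begin{definition}
The derivation $D$ is compatible with $G$ if $\bar c$ is smooth near the identity and its differential there is $\eta$.
\end{definition}

\begin{proposition}\label{proposition:primitive}
If $D$ is compatible with $G$, then $\chi[\kappa_D]=0$.
\end{proposition}

\begin{proof}
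Define $\xi\in\CE^1(\g;\gl_N)$ by $\xi(e_i)=De_i$. It lifts $\eta$. Applying $D$ to the matrix identity $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$, we find
\[(d\xi)(e_i,e_j)=[e_i,De_j]+[De_i,e_j]-\sum_k\mu_{ij}^kDe_k=\kappa_D(e_i,e_j).\]
By \eqref{eq:cocycle} and compatibility, $\bar c$ is smooth on all of $G$ and $d\bar c=\eta^G$.

For a smooth path $\sigma$ in $G$ from $\gamma_0$ to $\gamma_1$, set
\[b(\sigma)=\int_\sigma\xi^G-c(\gamma_1)+c(\gamma_0).\]
Modulo $\g$ this is $\int_\sigma d\bar c-\bar c(\gamma_1)+\bar c(\gamma_0)=0$, so $b$ takes values in $\g$. It is equivariant by \eqref{eq:cocycle}. By Stokes' theorem its coboundary is $\tau\mapsto\int_\tau\kappa_D^G$. Now apply Lemma \ref{lemma:deRham}, b).
\end{proof}

\subsection{Compatible derivations}

\begin{lemma}\label{lemma:algebraic}
If $G$ is the identity component of a real algebraic subgroup of $\GL_N(\R)$, every derivation is compatible with $G$.
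\end{lemma}

\begin{proof}
Choose polynomials $f_1,\dots,f_r$ vanishing on $G$ whose differentials at the identity form a basis of the annihilator of $\g$. For $\gamma\in G$ near the identity, the map $Y\mapsto\big((df_j)_\gamma(Y\gamma)\big)_j$ induces an isomorphism $B_\gamma:\gl_N/\g\to\R^r$, which depends smoothly on $\gamma$. Applying $D$ to $f_j(\gamma)=0$ gives
\[B_\gamma(\bar c(\gamma))=-\big(f_j^D(\gamma)\big)_j.\]
So $\bar c$ is smooth near the identity. Since $\bar c(1)=0$, differentiation in the direction $X\in\g$ gives
\[B_1(d\bar c_1(X))=-\big((df_j^D)_1(X)\big)_j.\]
On the other hand, apply $D$ to $(df_j)_1(X)=0$. The identity matrix has rational entries, so the result is $(df_j^D)_1(X)+(df_j)_1(DX)=0$. Therefore $d\bar c_1(X)=\eta(X)$.
\end{proof}

\begin{definition}\label{definition:exponential}
A derivation $D$ is exponential if its extension to $\C$, given by $Di=0$, satisfies $D(e^z)=e^zDz$ for all $z\in\C$. We denote by $\mathbb{E}\subset\R$ the common kernel of the exponential derivations.
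\end{definition}

The field $\mathbb{E}$ is algebraically closed in $\R$, and it is countable by Lemma \ref{lemma:countable}.

\begin{lemma}\label{lemma:exponential}
An exponential derivation is compatible with every connected Lie subgroup $G\subset\GL_N(\R)$.
\end{lemma}

\begin{proof}
Let $\epsilon^2=0$. The map $\varphi=\mathrm{id}+\epsilon D:\C\to\C[\epsilon]$ is a ring homomorphism, and $\varphi(e^z)=e^{\varphi(z)}$. Write a matrix $X$ as $P(S+U)P^{-1}$, where $S$ is diagonal, $U$ is nilpotent and $SU=US$. The matrices $\varphi(S)$ and $\varphi(U)$ have the same three properties, so
\[\exp\varphi(X)=\varphi(P)\,e^{\varphi(S)}e^{\varphi(U)}\,\varphi(P)^{-1}=\varphi(\exp X).\]
Thus $D(\exp X)$ is the derivative of $\exp$ at $X$ in the direction $DX$. By the usual formula for this derivative, for $X\in\g$,
\[\bar c(\exp X)=\int_0^1\Ad_{\exp(sX)}\,\eta(X)\,ds.\]
The right hand side is smooth in $X$ and its linear term is $\eta(X)$.
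\end{proof}

\section{Faithfulness of the integration functor}\label{section:functor}

We first give a sufficient condition for faithfulness, and then show that it is met by algebraic Lie algebras defined over number fields.

\subsection{Lattices and retracts}

\begin{proposition}\label{proposition:retract}
Let $H$ be a connected Lie group with a cocompact lattice, and let $\mathfrak{h}$ be its Lie algebra. Suppose that there are homomorphisms $i:\g\to\mathfrak{h}$ and $p:\mathfrak{h}\to\g$ with $p\circ i=\mathrm{id}$. Then $\int$ is faithful for $\g$.
\end{proposition}

\begin{proof}
The Lie algebra $\mathfrak{h}$ is unimodular. If $\Gamma$ is the lattice, the Maurer--Cartan form descends to the closed manifold $M=\Gamma\backslash H$ and defines a map $\Sing(M)\to\Pi_\infty(\mathfrak{h})$. The volume form of $\mathfrak{h}$ has nonzero integral over a smooth fundamental cycle of $M$. By Stokes' theorem it is not exact in $\Omega(\Pi_\infty(\mathfrak{h}))$. Proposition \ref{proposition:volume} shows that $\int$ is faithful for $\mathfrak{h}$.

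Now let $\alpha\in H(\g;V)$ satisfy $\chi(\alpha)=0$. Pulling back along $\Pi_\infty(p)$ gives $\chi(p^*\alpha)=0$. Hence $p^*\alpha=0$, and $\alpha=i^*p^*\alpha=0$.
\end{proof}

\begin{remark}
We will use the following results on linear algebraic groups in characteristic zero.
\begin{itemize}
\item[i)] The smallest algebraic subgroup whose Lie algebra contains a given linear Lie algebra is connected, and its formation commutes with extension of the ground field \cite[\S7]{LAG}.
\item[ii)] A connected algebraic group is the semidirect product of a connected reductive subgroup and its unipotent radical \cite{Mo2}.
\item[iii)] A reductive algebraic subgroup of $\GL_d(\R)$ is stable under transposition with respect to some inner product \cite{Mo1}.
\item[iv)] If $\mathbf{H}$ is a connected linear algebraic group over $\Q$ whose reductive quotient contains no nontrivial $\Q$-split torus, then $\mathbf{H}(\Z)$ is a cocompact lattice in $\mathbf{H}(\R)$ \cite{BHC,MT}.
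\end{itemize}
\end{remark}

\begin{proposition}\label{proposition:lattice}
An algebraic Lie algebra $\g$ defined over a number field is a retract of the Lie algebra of a connected Lie group with a cocompact lattice.
\end{proposition}

\begin{proof}
Let $k$ be the field of real algebraic numbers and $\g_k$ a $k$-form of $\g$.

\emph{Step 1: a decomposition of $\g_k$.} Since $\g$ is algebraic, $\ad(\g)$ is the Lie algebra of an algebraic subgroup of $\GL(\g)$. By i), $\ad(\g_k)$ is the Lie algebra of a connected $k$-subgroup of $\mathrm{Aut}(\g_k)$. By ii) this group has the form $L\ltimes U$, with $L$ reductive and $U$ unipotent.

Let $\mathfrak{n}=\ad^{-1}(\Lie\,U)$. This is an $L$-stable ideal of $\g_k$, and it is nilpotent by Engel's theorem. The subalgebra $\ad^{-1}(\Lie\,L)$ is an $L$-module that contains the centre of $\g_k$. Let $\mathfrak{l}$ be an $L$-stable complement of the centre in it. Since $\mathfrak{l}$ is stable under $\Lie\,L$, it is a subalgebra, and $\ad$ identifies it with $\Lie\,L$. Thus $\g_k=\mathfrak{l}\ltimes\mathfrak{n}$. The group $L$ acts on the unipotent group $N$ with Lie algebra $\mathfrak{n}$.

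\emph{Step 2: an anisotropic form of $L$.} By iii), $\Lie\,L$ is stable under transposition for some inner product on $\g$. This is a semialgebraic condition over the real closed field $k$, so it is satisfied by an inner product on $\g_k$. In an orthonormal basis, $\theta(a)=(a^T)^{-1}$ is then an involution of $L$. Choose a number field $K\subset\R$ over which $\g_k$, $\mathfrak{l}$, $\mathfrak{n}$ and $L$ are defined in this basis.

Take a prime $q$ with $\sqrt q\notin K$ and put
\[F=K(\sqrt q),\qquad F'=F(\sqrt[4]{q})\subset\R.\]
Let $\rho:F\to\R$ be the embedding which is the identity on $K$ and sends $\sqrt q$ to $-\sqrt q$. Then $\sqrt q$ is not a square in $F$, so $F'/F$ is quadratic, and $F'\otimes_{F,\rho}\R=\C$.

Let $L'$ be the $F$-form of $L$ obtained by twisting with $\theta$ over $F'$. It is the subgroup of the Weil restriction $\mathrm{Res}_{F'/F}L$ on which Galois conjugation agrees with $\theta$. Its real points at $\rho$ form the group
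\[\{a\in L(\C):\bar a=(a^T)^{-1}\},\]
which is compact. Hence $L'$ contains no nontrivial $F$-split torus. Its Lie algebra is an $F$-subalgebra $\mathfrak{l}'\subset\mathfrak{l}_{F'}$ with $\mathfrak{l}'\otimes_FF'=\mathfrak{l}_{F'}$.

\emph{Step 3: the lattice and the retraction.} Consider the $\Q$-group
\[\mathbf{H}=\mathrm{Res}_{F/\Q}L'\ltimes\mathrm{Res}_{F'/\Q}N.\]
By Step 2 and iv), the identity component of $\mathbf{H}(\R)$ has a cocompact lattice. Its Lie algebra is
\[\mathfrak{h}=(\mathfrak{l}'\otimes_\Q\R)\ltimes(\mathfrak{n}_{F'}\otimes_\Q\R)\ \subset\ \g_{F'}\otimes_\Q\R.\]
The inclusion $F'\subset\R$ induces a homomorphism $\g_{F'}\otimes_\Q\R\to\g$. Let $p$ be its restriction to $\mathfrak{h}$.

Let $e\in F\otimes_\Q\R$ and $e'\in F'\otimes_\Q\R$ be the idempotents corresponding to the inclusions of $F$ and $F'$ in $\R$. The subspace
\[e(\mathfrak{l}'\otimes_\Q\R)\oplus e'(\mathfrak{n}_{F'}\otimes_\Q\R)\]
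is a subalgebra of $\mathfrak{h}$. Its summands are $\mathfrak{l}'\otimes_F\R$ and $\mathfrak{n}_{F'}\otimes_{F'}\R$, and $p$ maps them isomorphically onto $\mathfrak{l}\otimes_k\R$ and $\mathfrak{n}\otimes_k\R$. So $p$ has a section which is a homomorphism.
\end{proof}

\subsection{The main theorems}

We refer to the five conditions listed in the introduction.

\begin{theorem}\label{theorem:general}
For every finite dimensional real Lie algebra, $(5)\Rightarrow(1)\Leftrightarrow(2)\Rightarrow(3)$, and $(3)$ implies that $\g$ is defined over $\mathbb{E}$. In particular, $\int$ is faithful for only countably many isomorphism classes of Lie algebras.
\end{theorem}

\begin{proof}
Proposition \ref{proposition:retract} gives $(5)\Rightarrow(1)$. Proposition \ref{proposition:volume} and Lemma \ref{lemma:deRham} give $(1)\Leftrightarrow(2)$, and $(3)$ is a special case of $(1)$.

Assume $(3)$. By Ado's theorem, $\g$ is the Lie algebra of a connected Lie subgroup of some $\GL_N(\R)$. Let $D$ be an exponential derivation. By Lemma \ref{lemma:exponential} and Proposition \ref{proposition:primitive}, $\chi[\kappa_D]=0$. By $(3)$ and Lemma \ref{lemma:deRham}, $\kappa_D$ is exact. Lemma \ref{lemma:descent} now shows that $\g$ is defined over $\mathbb{E}$, which is countable.
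\end{proof}

\begin{theorem}\label{theorem:algebraic}
For an algebraic Lie algebra $\g$, the conditions $(1)$--$(5)$ are equivalent. In particular, $\int$ is faithful if and only if $\g$ is defined over a number field.
\end{theorem}

\begin{proof}
In view of Theorem \ref{theorem:general} and Proposition \ref{proposition:lattice}, it remains to prove $(3)\Rightarrow(4)$. By Lemma \ref{lemma:algebraic} and Proposition \ref{proposition:primitive}, $\chi[\kappa_D]=0$ for every derivation $D$. So $(3)$ implies that every $\kappa_D$ is exact. The common kernel of all derivations is the field of real algebraic numbers. By Lemma \ref{lemma:descent}, $\g$ has a basis with algebraic structure constants, and these generate a number field.
\end{proof}

\section{Examples}\label{section:examples}

\subsection{Two families of Lie algebras}

\begin{example}\label{example:nilpotent}
For $\lambda\neq0,1,2$, let $\mathfrak{n}_\lambda$ have basis $x_1,\dots,x_4,y_1,\dots,y_4,z,w$ and nonzero brackets
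\[[x_1,y_1]=z,\quad[x_2,y_2]=z+w,\quad[x_3,y_3]=z+2w,\quad[x_4,y_4]=z+\lambda w.\]
A linear form on the derived algebra, with values $s$ on $z$ and $t$ on $w$, defines a two-form on the abelianization. Its Pfaffian is $s(s+t)(s+2t)(s+\lambda t)$. The four roots have cross ratio $2(\lambda-1)/\lambda$, which must be algebraic if $\mathfrak{n}_\lambda$ is defined over a number field. By Theorem \ref{theorem:algebraic}, $\int$ is faithful for $\mathfrak{n}_\lambda$ if and only if $\lambda$ is algebraic.
\end{example}

\begin{example}\label{example:solvable}
Let $\mathfrak{s}_\lambda=\R\ltimes\R^3$, where $\R$ acts diagonally with weights $1,\lambda,-1-\lambda$. This Lie algebra is unimodular. If it is defined over a field $k$, then $\lambda$, being a ratio of eigenvalues, is algebraic over $k$. So for every $\lambda$ outside the countable set $\mathbb{E}$, the volume class in $H^4(\mathfrak{s}_\lambda)$ lies in the kernel of \eqref{eq:char}.

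This family also shows that Theorem \ref{theorem:algebraic} needs its hypothesis. The roots $a_1,a_2,a_3$ of $x^3-6x^2+5x-1$ are distinct positive units of a cyclic cubic field. Put $\lambda=\log a_2/\log a_1$. The companion matrix of the polynomial defines a cocompact lattice $\Z\ltimes\Z^3$ in the simply connected group of $\mathfrak{s}_\lambda$, so $\int$ is faithful. If $\lambda$ were rational, applying the cyclic Galois group three times would give $\lambda^3=1$, and so $a_1=a_2$. Hence $\lambda$ is transcendental by the Gelfond--Schneider theorem, and $\mathfrak{s}_\lambda$ is not defined over a number field.

We do not know whether $\int$ is faithful for $\mathfrak{s}_{\sqrt2}$.
\end{example}

\subsection{Representations with the same integral}

\begin{proposition}
If $\int$ is not faithful for $\g$, there are $E,E_0\in\RRep(\g)$ which are not quasi-isomorphic and satisfy $\int[E]\cong\int[E_0]$.
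\end{proposition}

\begin{proof}
Let $E_0$ be the sum of the trivial representation in degree $0$ and $\Lambda^d\g$ in degree $1-d$. Let $E$ be obtained by adding $\vol$ to the structure operator, as a $d$-form with values in $\Hom(\R,\Lambda^d\g)$. In the long exact sequence for $E$, the class $1\in H^0(\g)$ maps to $[\vol]\neq0$. So $\dim H^0(\g;E)=\dim H^0(\g;E_0)-1$.

The structure operators of $\int[E]$ and $\int[E_0]$ differ only by an off-diagonal term, which is $\int_1(\vol)$ up to sign. By Theorem \ref{theorem:general}, this term is the differential of a unital morphism $b$ between the two summands. For a suitable choice of sign, $\mathrm{id}\pm b$ is an isomorphism.
\end{proof}

\subsection{Continuous cohomology}

\begin{corollary}\label{corollary:continuous}
Let $G$ be a simply connected solvable Lie group which is unimodular. The map
\[H_c(G;\R)\to H(G^\delta;\R)\]
is injective if and only if $\int$ is faithful for its Lie algebra. Consequently:
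\begin{itemize}
\item[a)] It is injective for only countably many such groups, and it fails to be injective for some groups of dimension four.
\item[b)] For nilpotent $G$, it is injective if and only if $\g$ is defined over a number field.
\end{itemize}
\end{corollary}

\begin{proof}
The group $G$ is contractible. Hence $\Sing(G)$ gives a free resolution for $G^\delta$, and invariant cochains on it compute $H(G^\delta;\R)$. Integration of invariant forms over an equivariant family of simplices spanned by tuples of points is the van Est isomorphism $H(\g)\cong H_c(G;\R)$, see \cite{St}. By Lemma \ref{lemma:deRham}, b), the map in the statement thus has the same kernel as $\chi$ for the trivial representation. Since $\g$ is unimodular, the volume class has trivial coefficients, and the first claim follows from Proposition \ref{proposition:volume}. The others follow from Theorems \ref{theorem:general} and \ref{theorem:algebraic} and Example \ref{example:solvable}.
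\end{proof}

\subsection{Flat connections and triangulations}

\begin{corollary}
Let $\g$ be algebraic and unimodular, of dimension $d$. There is a closed oriented $d$-manifold with a flat connection form $\vartheta\in\Omega^1(M,\g)$ such that
\[\int_M\vartheta^1\wedge\dots\wedge\vartheta^d\neq0\]
if and only if $\g$ is defined over a number field.
\end{corollary}

\begin{proof}
Such a connection shows that $\chi[\vol]\neq0$, and Theorem \ref{theorem:algebraic} applies.

Conversely, take $p:\mathfrak{h}\to\g$ and $\Gamma\subset H$ as in Proposition \ref{proposition:retract}. The class $p^*[\vol]$ is nonzero, so by duality it divides the volume class of $\mathfrak{h}$. It is therefore nonzero in $H^d(\Gamma\backslash H;\R)$. By Thom's theorem on the realization of rational homology classes, it is nonzero on some closed oriented $d$-manifold mapping smoothly to $\Gamma\backslash H$. Pull back the Maurer--Cartan form to this manifold and compose with $p$.
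\end{proof}

\begin{corollary}
Let $G$ be a simply connected nilpotent Lie group whose Lie algebra is not defined over a number field. Then $G$ has no triangulation by smooth ordered simplices $\Delta_k\to G$ that fall into finitely many classes under left translation.
\end{corollary}

\begin{proof}
By Theorem \ref{theorem:algebraic} and Lemma \ref{lemma:deRham}, the volume cochain is the coboundary of an invariant cochain $b$. Suppose that such a triangulation exists, and fix a left invariant metric. Then $b$ is bounded on the simplices of dimension $d-1$. The top simplices have diameter less than some $\ell$ and volume bounded below.

Let $z$ be the oriented sum of the top simplices that meet the ball $B_r$. Every face occurring in $\partial z$ belongs to a simplex contained in $B_{r+\ell}\setminus B_{r-\ell}$. Therefore
\[\vol(B_r)\le b(\partial z)\le C\big(\vol(B_{r+\ell})-\vol(B_{r-\ell})\big),\]
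with $C$ independent of $r$. This forces exponential volume growth, whereas $G$ has polynomial growth.
\end{proof}

\subsection{Non-integrable Lie algebroids}

\begin{remark}
Let $\omega$ be a closed two-form on a compact connected manifold $M$. It defines a Lie algebroid $A_\omega=TM\oplus\R$, whose algebra of forms is $\Omega(M)\oplus\Omega(M)\,\vartheta$ with $d\vartheta=\omega$. Let $\mathrm{Per}(\omega)\subset\R$ be the group of periods of $\omega$. If $M$ is simply connected, $A_\omega$ is integrable if and only if $\mathrm{Per}(\omega)$ is cyclic \cite{CF}. For these Lie algebroids, faithfulness depends on the rationality of the ratios of periods and not on their algebraicity.
\end{remark}

\begin{proposition}
The functor $\int$ is faithful for $A_\omega$ if and only if $\mathrm{Per}(\omega)$ is cyclic. For simply connected $M$, it is thus faithful if and only if $A_\omega$ is integrable.
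\end{proposition}

\begin{proof}
Let $a_1,\dots,a_r$ be a basis of $\mathrm{Per}(\omega)$. Write $[\omega]=\sum_ia_i[\omega_i]$, where the $[\omega_i]$ are linearly independent classes with integral periods. If $z$ is an integral two-cycle of $\Pi_\infty(A_\omega)$, then $\int_z\omega=\int_zd\vartheta=0$. The $a_i$ are independent over $\Z$, so $\int_z\omega_i=0$ for all $i$. Thus every $[\omega_i]$ vanishes in $H^2(\Pi_\infty(A_\omega);\R)$. The kernel of $H^2(M;\R)\to H^2(A_\omega)$ is the line spanned by $[\omega]$. If $r\ge2$, some $[\omega_i]$ is therefore nonzero in $H^2(A_\omega)$, and $\int$ is not faithful.

If $r\le1$, we may rescale $\omega$ so that $A_\omega=TP/S^1$ for a circle bundle $P\to M$. Pull back along $TP\to A_\omega$ identifies each complex of morphisms in $\RRep(A_\omega)$ with the invariant part of the corresponding complex in $\RRep(TP)$. By averaging, this pull back is injective on cohomology. The functor $\int$ commutes with pull back \cite{AS}, and it is faithful for $TP$ by \cite{BS}. Hence it is faithful for $A_\omega$.
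\end{proof}

\appendix

\section{Appendix}

\subsection{Exponential derivations}

The following fact is known; it is contained in the results of \cite{Wi,Ki}, which describe $\mathbb{E}$ in terms of isolated solutions of exponential polynomial equations. We include a proof of the part that we use.

\begin{lemma}\label{lemma:countable}
The field $\mathbb{E}$ is countable.
\end{lemma}

\begin{proof}
Let $\Xi$ be the quotient of the space of K\"ahler differentials $\Omega^1_{\C/\Q}$ by the span of the elements $d(e^z)-e^zdz$.

Suppose that $t\in\R$ and $dt\neq0$ in $\Xi$. A linear form on $\Xi$ then gives a derivation $D$ of $\C$ with $D(e^z)=e^zDz$ and $Dt\neq0$. The derivation $\bar D(z)=\overline{D\bar z}$ also commutes with the exponential function. Both $D+\bar D$ and $i(D-\bar D)$ restrict to exponential derivations of $\R$, and one of them moves $t$. So it suffices to show that $dt=0$ in $\Xi$ for only countably many $t$.

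If $dt=0$ in $\Xi$, there is a point $a=(a_1,\dots,a_n)\in\C^n$ with $a_1=t$ such that $dt$ is a linear combination of the elements $d(e^{a_i})-e^{a_i}da_i$ in $\Omega^1_{\C/\Q}$. Let $K$ be the field generated by the $a_i$ and the $e^{a_i}$. The map $\Omega^1_{K/\Q}\otimes_K\C\to\Omega^1_{\C/\Q}$ is injective, so the same relation holds in its source.

Let $p_1,\dots,p_r\in\Q[x,y]$ generate the ideal of the point $(a,e^a)$. The space $\Omega^1_{K/\Q}$ is spanned by the $dx_i$ and $dy_i$, with the $dp_j$ as relations. Hence, at the point $(a,e^a)$, the covector $dx_1$ is a combination of the $dp_j$ and the $dy_i-y_idx_i$. Put $f_j(x)=p_j(x,e^x)$. Then $f_j(a)=0$, and $dx_1$ lies in the span of the $(df_j)_a$.

There are countably many systems $(f_j)$. The zero set of each is a countable union of connected complex submanifolds. If $S$ is one containing $a$, then $t$ is a critical value of $x_1|_S$. Finally, a holomorphic function on $S$ has countably many critical values, since its critical set is a countable union of connected submanifolds and the function is constant on each.
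\end{proof}

\end{document}
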